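\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nn}{{\bf n}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniqueness, stability and rigidity for an inverse spectral problem in a periodic waveguide and in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(\lambda_{m,k},\psi_{m,k})_{k\ge1}$, $m=1,2$, be the eigenvalues of $-\Delta+V_m$ and the normal derivatives of its eigenfunctions, in a cell of a periodic waveguide or in a bounded domain of $\R^n$. We prove that $V_1=V_2$ as soon as $\lambda_{1,k}-\lambda_{2,k}$ and $\|\psi_{1,k}-\psi_{2,k}\|_{L^2}$ tend to zero along a set of indices of upper density one. Examples in waveguides show that the density and the rate are both sharp. The potentials may be unbounded, and we obtain a Lipschitz estimate in $H^{-1/2}$ without any a priori bound on them. For bounded potentials, we also prove that $\sum_{k\le N}\|\psi_{1,k}-\psi_{2,k}\|_{L^2}=o(N^{1-1/n})$ by itself forces $V_1-V_2$ to be constant. This applies under the square summability condition used in earlier work.
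\end{abstract}

\noindent{\bf Keywords:} inverse spectral problem, Borg--Levinson theorem, periodic waveguide, stability, X-ray transform.

\section{Introduction}

We ask how much of the boundary spectral data of a Schr\"odinger operator is needed to identify its potential, and how accurately these data must be known.

Let $\omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain. Two geometries are treated together.
\begin{itemize}
\item[(W)] \emph{The waveguide.} Here $n:=d+1$, $x=(x',x_n)$, $\Omega:=\omega\times\R$, $Y:=\omega\times(0,2\pi)$ and $\Gamma:=\partial\omega\times[0,2\pi]$. A number $\theta\in[0,2\pi)$ is fixed.
\item[(B)] \emph{The bounded domain.} Here $n:=d$, $x'=x$, $\Omega=Y:=\omega$ and $\Gamma:=\partial\omega$.
\end{itemize}
Let $A_0$ be $-\Delta$ in $L^2(Y)$, with the Dirichlet condition on $\Gamma$ and, in case (W), the conditions
$$u(\cdot,2\pi)=\e^{\ii\theta}u(\cdot,0),\qquad \partial_nu(\cdot,2\pi)=\e^{\ii\theta}\partial_nu(\cdot,0).$$
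Throughout, the potentials satisfy
\begin{equation}\label{eq:class}
V_1,V_2\in L^p(Y;\R)\quad\mbox{for some finite }p\ge2\mbox{ with }p>n/2 .
\end{equation}
In dimension three this allows all of $L^2(Y;\R)$. Let $(\phi_{m,k})_{k\ge1}$ be an orthonormal basis of eigenfunctions of $A_m:=A_0+V_m$, with eigenvalues $\lambda_{m,k}$. Denoting by $\nn$ the outer normal, set $\psi_{m,k}:=\partial_\nn\phi_{m,k}|_\Gamma$ and
$$V:=V_1-V_2,\qquad \eps_k:=\lambda_{1,k}-\lambda_{2,k},\qquad g_k:=\psi_{1,k}-\psi_{2,k}.$$
We write $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$.

O.~Kavian, Y.~Kian \& E.~Soccorsi \cite{KKS} proved, in case (W) with $d=2$ and bounded potentials, that $V_1=V_2$ when
\begin{equation}\label{eq:KKS}
\lim_{k\to\infty}\eps_k=0\qquad\mbox{and}\qquad\sum_{k\ge1}\|g_k\|_\Gamma^2<\infty .
\end{equation}
Our first result requires no summability, and no information at all on an infinite set of indices. Recall that $K\subset\mathbb N^*$ has \emph{upper density one} if $\limsup_N N^{-1}\#(K\cap[1,N])=1$.

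\begin{theorem}\label{thm:U}
Assume that, for some set $K$ of upper density one,
$$\lim_{K\ni k\to\infty}\big(|\lambda_{1,k}-\lambda_{2,k}|+\|\psi_{1,k}-\psi_{2,k}\|_\Gamma\big)=0 .$$
Then $V_1=V_2$.
\end{theorem}

\subsection{The spectral data}

In case (W) we extend $V_m$ periodically to $\Omega$. Then $A_m$ is the fibre at $\theta$ in the Floquet decomposition of the Dirichlet operator $-\Delta+V_m$ on $L^2(\Omega)$, see \cite[\S1.1]{KKS}. Thus all our results identify a periodic potential in the infinite waveguide from its Floquet boundary data at a single $\theta$.

The sequence $(\lambda_{1,k})$ is taken non-decreasing. \emph{The eigenpairs of $A_2$ may be listed in any order.} If $(\lambda_{2,k})$ is also non-decreasing, as in \cite{KKS}, we speak of the \emph{natural order}.

\subsection{Main results}

We extend $V$ by zero outside $\Omega$. For $x\in\Omega$ and $\xi\in\R^n$ with $\xi'\ne0$, the \emph{chord} defined by $(x,\xi)$ is the component of $\Omega\cap(x+\R\xi)$ containing $x$. The mean value of $V$ on this chord, defined for almost every $(x,\xi)$, is denoted by $V^\sharp(x,\xi)$. Theorem \ref{thm:U} is the case $\delta=0$ of the next statement.

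\begin{theorem}\label{thm:S}
Assume that $\|g_k\|_\Gamma\to0$ along a set $K$ of upper density one, and let $\delta:=\limsup_{K\ni k\to\infty}|\eps_k|$. Then $|V^\sharp|\le\delta$ almost everywhere. Moreover
\begin{equation}\label{eq:Fourier}
\Big|\int_YV(x)\,\e^{-\ii\eta\cdot x}dx\Big|\le|Y|\,\delta\qquad\mbox{for all }\eta\in\R^n,
\end{equation}
and, with a constant $c$ depending only on $\omega$,
\begin{equation}\label{eq:Sob}
\|V\|_{H^{-1/2}(\R^d)}\le c\,\delta\ \mbox{ in case (B)},\qquad
\mathop{\rm ess\,sup}_{x_n}\|V(\cdot,x_n)\|_{H^{-1/2}(\R^d)}\le c\,\delta\ \mbox{ in case (W)}.
\end{equation}
\end{theorem}

Taking $V$ constant and $\eta=0$ shows that the factor $|Y|$ is optimal. If the traces are closer than in Theorem \ref{thm:S}, the eigenvalues serve only to fix an additive constant.

\begin{theorem}\label{thm:R}
Let $V_1,V_2\in L^\infty(Y;\R)$ and $\sup_k|\eps_k|<\infty$, the latter being automatic in the natural order. If
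\begin{equation}\label{eq:rigid}
\sum_{k\le N}\|\psi_{1,k}-\psi_{2,k}\|_\Gamma=o(N^{1-1/n})\qquad\mbox{as }N\to\infty,
\end{equation}
then $V_1-V_2$ is constant.
\end{theorem}

If $\sum\|g_k\|_\Gamma^2<\infty$, the sum in \eqref{eq:rigid} is $o(N^{1/2})$, so \eqref{eq:rigid} holds. This square summability is the hypothesis of the stability theorem \cite[Theorem 1.3]{KKS}, which bounds the Fourier transform of $V$ by $c\limsup|\eps_k|$. By Theorem \ref{thm:R}, the only pairs satisfying that hypothesis differ by a constant, and for them $V\equiv\eps_k$ for every $k$.

The following examples show that our assumptions are sharp.

\begin{proposition}\label{prop:sharp}
{\rm(i)} In case {\rm(W)}, for every $\omega$ and $\theta$, there are smooth $V_1\ne V_2$ and eigenbases in the natural order such that $\eps_k=0$ for all $k$ and, for every sequence $r_k\to\infty$, one has $\|g_k\|_\Gamma\le r_k$ on a set of density one.

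{\rm(ii)} In case {\rm(W)}, let $\omega$ be the unit disc. For almost every $\theta$ and every $\gamma>0$, there are smooth $V_1\ne V_2$ and eigenbases in the natural order such that $\eps_k=0$ for all $k$, and $\|g_k\|_\Gamma=O(k^{-\infty})$ along a set of lower density at least $1-\gamma$.

{\rm(iii)} In both cases, let $\omega$ be the unit ball. There are smooth $V_1,V_2$ with $V$ non-constant, and a listing of the eigenpairs, such that $\sup|\eps_k|<\infty$ and $\sum_{k\le N}\|g_k\|_\Gamma=O(N^{1-1/n})$.
\end{proposition}

Thus in Theorem \ref{thm:U} the rate $o(1)$ for the traces cannot be replaced by $o(r_k)$ for any $r_k\to\infty$, and density one cannot be replaced by any smaller density. In Theorem \ref{thm:R}, $o$ cannot be replaced by $O$. Example (iii) also shows that Theorem \ref{thm:S} covers non-constant differences $V$.

Two questions remain open. The listing in (iii) need not be the natural one, and we do not know whether \eqref{eq:rigid} can be relaxed in the natural order. Nor do we know whether $\eps_k\to0$ and $\sup_k\|g_k\|_\Gamma<\infty$, over all indices, imply $V_1=V_2$.

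\subsection{A short review of earlier work}

The multidimensional Borg--Levinson theorem is due to A.~Nachman, J.~Sylvester \& G.~Uhlmann \cite{NSU} and to R.G.~Novikov \cite{No}. H.~Isozaki \cite{Is} showed that finitely many eigenpairs may be omitted. M.~Choulli \& P.~Stefanov \cite{CS} allowed errors decaying like suitable powers of $k$, and \cite{KKS} weakened this to \eqref{eq:KKS}.

Later work extended these results to other operators. M.~Bellassoued, Y.~Kian, Y.~Mannoubi \& E.~Soccorsi \cite{BKMS} treated potentials in $L^{\max(2,3n/5)}$ that are bounded below. For this class, which is contained in \eqref{eq:class}, Y.~Kian \& E.~Soccorsi \cite{KS} proved $\|V\|_{H^{-1}}\le C(\limsup|\eps_k|)^{1/(n+2)}$, assuming $\sum\|g_k\|^2_\Gamma<\infty$ and an a priori bound. For the Robin problem, again with square summable trace differences, A.~Metidji \& Y.~Mokhtari \cite{MM} recently identified both the potential and the Robin coefficient. They obtained the analogue of \eqref{eq:Fourier} with the optimal constant, and a H\"older estimate in $H^{-1}$. Magnetic operators and potentials in $L^{n/2}$, which we do not cover, are studied in \cite{BCDKS,Po,CT}. To our knowledge, all earlier results on multidimensional asymptotic data require at least square summability, and none allows infinitely many eigenpairs to be discarded.

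Instead of Isozaki's formula, we compare the two eigenfunctions of the same index by a commutator identity, and we average over the indices only afterwards. This is why a set of density zero does no harm. Several ingredients are classical. Commutator arguments for boundary values of eigenfunctions appear in P.~G\'erard \& E.~Leichtnam \cite{GL} and in A.~Hassell \& T.~Tao \cite{HT}. The reduction to the X-ray transform is familiar from the wave equation (Rakesh \& W.~Symes \cite{RS}), and the link between eigenvalue shifts and averages along rays goes back to A.~Weinstein \cite{We}. In the proof of Theorem \ref{thm:R} we differentiate in the spectral parameter as in \cite{NSU}. Boundary layer solutions similar to ours are used in \cite{MM} to find the Robin coefficient.

Section \ref{sec:prelim} collects preliminary estimates. Section \ref{sec:rep} expresses integrals of $V$ in terms of the numbers $\eps_k$. The results stated above are proved in Section \ref{sec:proofs}.

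\section{Notations and preliminary results}\label{sec:prelim}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(Y)$, or of $L^2(\R^n)$ for functions on $\R^n$. The surface measure of $\partial\Omega$ is $\sigma$, and $\nabla'$ is the gradient in $x'$. Set $Z:=\R^d\times(0,2\pi)$ in case (W) and $Z:=\R^d$ in case (B). Functions on $Y$ are extended by zero to $Z$. In case (W), functions on $Z$ or $\Gamma$ are then extended by $u(x',x_n+2\pi)=\e^{\ii\theta}u(x)$, while potentials are extended periodically. We put $\kappa_j:=j+\theta/2\pi$ for $j\in\Z$. Recall that $D(A_0)\subset H^2(Y)$.

\begin{lemma}\label{lem:Schatten}
The operators $A_m$ are self-adjoint on $D(A_0)$. One has $\|\nabla\phi_{m,k}\|^2\le2\lambda_{m,k}+C$, and $\lambda_{1,k}\asymp k^{2/n}$ for large $k$. For all large $\Lambda$ and all $q\in L^p(Y)$,
\begin{equation}\label{eq:Schatten}
\sum_{\lambda_{m,k}\le\Lambda}\|q\phi_{m,k}\|^p\le C\Lambda^{n/2}\|q\|_{L^p}^p .
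\end{equation}
\end{lemma}

\begin{proof}
Let $R:=(A_0+\Lambda)^{-1}$, $\Lambda\ge1$. The heat kernel of $A_0$ is at most $C(1+t^{-n/2})$ on the diagonal. Since $p>n/2$, a Laplace transform gives $R^p(x,x)\le C\Lambda^{n/2-p}$. The Araki--Lieb--Thirring inequality \cite{Ar} states that $\Tr(BAB)^r\le\Tr B^rA^rB^r$ for $A,B\ge0$ and $r\ge1$. With $r=p/2$ it bounds the Schatten norm of $qR$:
$$\|qR\|_{S_p}^p\le\int_Y|q(x)|^pR^p(x,x)\,dx\le C\Lambda^{n/2-p}\|q\|^p_{L^p}.$$
In particular $\|V_mR\|\to0$ as $\Lambda\to\infty$. Hence $A_m$ is self-adjoint on $D(A_0)$ and $\frac12A_0-C\le A_m\le2A_0+C$ as forms. With Weyl's law this gives the first assertions. For large $\Lambda$ we also get $\|q(A_m+\Lambda)^{-1}\|_{S_p}\le2\|qR\|_{S_p}$. Finally $q\phi_{m,k}=(\lambda_{m,k}+\Lambda)q(A_m+\Lambda)^{-1}\phi_{m,k}$, and $\sum\|Te_k\|^p\le\|T\|_{S_p}^p$ for orthonormal $(e_k)$ since $p\ge2$.
\end{proof}

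\begin{lemma}\label{lem:Rellich}
Let $u\in D(A_0)$, $\lambda\in\R$ and $f:=(-\Delta-\lambda)u$. With $C$ independent of $\lambda$,
$$\|\partial_\nn u\|_\Gamma^2\le C\big(\|\nabla u\|^2+|\lambda|\|u\|^2+\|f\|^2\big),\qquad
\|\nabla'u\|\le C\big(\|f\|+\|\partial_\nn u\|_\Gamma\big).$$
\end{lemma}

\begin{proof}
For a Lipschitz field $X=X(x')$ with values in $\R^d\subset\R^n$, Rellich's identity reads
$$\int_\Gamma X\cdot\nn\,|\partial_\nn u|^2=2{\rm Re}\int_Y\Big(\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_j\bar u-fX\cdot\nabla\bar u\Big)-\int_Y\dv X\,\big(|\nabla u|^2-\lambda|u|^2\big).$$
Choosing $X=\nn$ on $\Gamma$ gives the first estimate. The choice $X=x'$ gives
\begin{equation}\label{eq:Rellich}
\int_\Gamma x'\cdot\nn\,|\partial_\nn u|^2=2\|\nabla'u\|^2-{\rm Re}\,\big(f\,\big|\,d\cdot u+2x'\cdot\nabla'u\big),
\end{equation}
and the second estimate follows from Poincar\'e's inequality $\|u\|\le C\|\nabla'u\|$.
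\end{proof}

A \emph{symbol} is a real smooth function $a(x,\xi)$ on $\R^{2n}$, compactly supported in $(x',\xi)$, and $2\pi$-periodic in $x_n$ in case (W). For $0<h\le1$, let $\Op(a)$ be the operator on $\R^n$ with kernel
$$G_a(x,y):=(2\pi h)^{-n}\int a(x,\xi)\,\e^{\ii(x-y)\cdot\xi/h}d\xi .$$
It preserves quasi-periodicity, so it acts on $L^2(Z)$. Its kernel there is denoted by $\widetilde G_a$; in case (W) this is the quasi-periodization of $G_a$ in $y_n$.

For every $M$ we have $|G_a|\le C_M\mathcal G_M$, where $\mathcal G_M(x,y):=h^{-n}(1+|x-y|/h)^{-M}$. By Schur's test, for $M>n$ the operator with kernel $\mathcal G_M$ has norm
\begin{equation}\label{eq:Schur}
O(1)\ \mbox{on }L^2(Z),\qquad O(h^{-1/2})\ \mbox{from }L^2(Z)\mbox{ to }L^2(\Gamma),\qquad O(h^{-1})\ \mbox{on }L^2(\Gamma).
\end{equation}
By Plancherel's theorem, uniformly in $x$,
\begin{equation}\label{eq:HS}
(2\pi h)^n\int_Z|\widetilde G_a(x,y)|^2dy=\int a(x,\xi)^2d\xi+O(h^\infty).
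\end{equation}
Thus the Hilbert--Schmidt norm of $q\Op(a)$ is $O(h^{-n/2}\|q\|)$ for $q\in L^2(Y)$. The kernel of $\Op(a)\Op(a)^*$ is obtained from that of $\Op(a^2)$ by replacing $a(x,\xi)^2$ with $a(x,\xi)a(y,\xi)$. The two kernels differ by $O(h\mathcal G_M)$, so
\begin{equation}\label{eq:square}
\|\Op(a^2)-\Op(a)\Op(a)^*\|=O(h).
\end{equation}

\begin{definition}
A symbol $a$ is \emph{transversal} if $\xi\cdot\nn(x)\ne0$ whenever $(x,\xi)\in{\rm supp}\,a$ and $x\in\partial\Omega$. It is \emph{admissible} if in addition $\xi\cdot\nabla_xa=0$ for $x\in\Omega$.
\end{definition}

The next lemma is the key estimate. It improves on \eqref{eq:Schur} by using that $u$ vanishes outside $\Omega$.

\begin{lemma}\label{lem:trace}
Let $a$ be transversal, $u\in D(A_0)$, $\lambda\in\R$ and $f:=(-\Delta-\lambda)u$ in $Y$. With $C$ independent of $u,\lambda,h$,
$$\|\Op(a)u\|_\Gamma\le C\big(h\|\partial_\nn u\|_\Gamma+h^{3/2}\|f\|+h^2\|u\|\big).$$
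\end{lemma}

\begin{proof}
Put $g:=\partial_\nn u$. The extension of $u$ satisfies
\begin{equation}\label{eq:jump}
(-\Delta-\lambda)u=f+g\sigma\qquad\mbox{in }\R^n.
\end{equation}
Fix $x\in\Gamma$. On the support of $a(x,\cdot)$ we have $|\xi|\le R$ and $|\xi\cdot\nn(x)|\ge c$, with $R,c>0$ independent of $x$. Split $a(x,\cdot)=a_++a_-$ according to the sign of $\xi\cdot\nn(x)$. Both parts are smooth in $\xi$, with uniform bounds. For $t\ge0$ set
$$G_t(x,y):=(2\pi h)^{-n}\int a_-(x,\xi)\exp\Big(\frac\ii h\big((x-y)\cdot\xi-t(|\xi|^2-h^2\lambda)\big)\Big)d\xi .$$
Since $\partial_tG_t=-\ii h(-\Delta_y-\lambda)G_t$, equation \eqref{eq:jump} yields
\begin{equation}\label{eq:Duhamel}
\int_\Omega G_0u\,dy=\int_\Omega G_{t_0}u\,dy+\ii h\int_0^{t_0}\Big(\int_\Omega G_tf\,dy+\int_{\partial\Omega}G_tg\,d\sigma\Big)dt .
\end{equation}

The gradient in $\xi$ of the phase is $x-y-2t\xi$. Let $y\in\overline\Omega$. If $|x-y|\ge4Rt$, this gradient has length at least $|x-y|/2$. Otherwise we use the exterior ball condition $(y-x)\cdot\nn(x)\le C_0|x-y|^2$, which gives
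$$(x-y-2t\xi)\cdot\nn(x)\ge2ct-16C_0R^2t^2\ge ct$$
for $t\le t_0$, with $t_0>0$ small and fixed. In both cases $|x-y-2t\xi|\ge c'(t+|x-y|)$. The higher derivatives of the phase are $O(t)$, so integration by parts in $\xi$ gives
$$|G_t(x,y)|\le C_Mh^{-n}\big(1+(t+|x-y|)/h\big)^{-M-3}\qquad(0\le t\le t_0,\ y\in\overline\Omega).$$
Hence $\int_0^{t_0}|G_t|dt\le Ch\,\mathcal G_M$ and $|G_{t_0}|\le Ch^3\mathcal G_M$. Inserting these bounds in \eqref{eq:Duhamel} and using \eqref{eq:Schur} proves the estimate for $a_-$. For $a_+$, use $-t_0\le t\le0$.
\end{proof}

\section{A representation formula}\label{sec:rep}

In this section $K\subset\mathbb N^*$ is an infinite set such that
\begin{equation}\label{eq:hypK}
\sup_{k\in K}|\eps_k|<\infty,\qquad\lim_{K\ni k\to\infty}\|g_k\|_\Gamma=0 .
\end{equation}
A sequence $h\to0$ is \emph{adapted} to $K$ if $h^n\#\{k\le Lh^{-n};\,k\notin K\}\to0$ for every $L$.

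If $K$ has density one, every sequence is adapted. If $K$ has upper density one, an adapted sequence exists. Indeed, take $N\to\infty$ along a sequence for which $\gamma_N:=N^{-1}(1+\#([1,N]\setminus K))\to0$, and define $h^{-n}:=N\sqrt{\gamma_N}$.

\begin{theorem}\label{thm:rep}
Assume \eqref{eq:hypK}, let $b$ be admissible and set $S:=\Op(b)$. Along any sequence adapted to $K$,
\begin{equation}\label{eq:rep}
\int_{Y\times\R^n}V(x)\,b(x,\xi)^2\,dx\,d\xi=\lim_{h\to0}\,(2\pi h)^n\sum_{k\in K}\eps_k\,\|S^*\phi_{1,k}\|_{L^2(Z)}^2 .
\end{equation}
\end{theorem}

We prepare the proof with three lemmas. Fix $L\ge1$, put $I:=K\cap[1,Lh^{-n}]$, and define
$$[s_k]_I:=\Big(h^n\sum_{k\in I}\|s_k\|^2\Big)^{1/2},$$
where the norm is that of $L^2(Y)$ or $L^2(\Gamma)$, according to where $s_k$ is defined. In the first two lemmas constants may depend on $L$. We abbreviate $\phi_k:=\phi_{1,k}$, $\psi_k:=\psi_{1,k}$, $\lambda_k:=\lambda_{1,k}$, and set $w_k:=\phi_{1,k}-\phi_{2,k}$. Then $\partial_\nn w_k=g_k$ and
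\begin{equation}\label{eq:f}
f_k:=(-\Delta-\lambda_k)w_k=-V_1\phi_{1,k}+(V_2+\eps_k)\phi_{2,k}=-(V-\eps_k)\phi_k-(V_2+\eps_k)w_k .
\end{equation}

\begin{lemma}\label{lem:means}
As $h\to0$, the quantities $[V_m\phi_{m',k}]_I$ $(m,m'=1,2)$, $[f_k]_I$ and $h[\psi_k]_I$ are bounded, while $[g_k]_I$, $[w_k]_I$ and $[V_2w_k]_I$ tend to zero.
\end{lemma}

\begin{proof}
For $k\in I$ we have $\lambda_{m,k}\le Ch^{-2}$. By \eqref{eq:Schatten} and H\"older's inequality,
\begin{equation}\label{eq:qphi}
[q\phi_{m,k}]_I\le C\|q\|_{L^p}.
\end{equation}
Together with Lemma \ref{lem:Rellich}, this gives the stated bounds and also $[\nabla'w_k]_I\le C$. The claim on $g_k$ follows from \eqref{eq:hypK}.

Let $\mu_l$ be the Dirichlet eigenvalues of $\omega$, and let $P$ be the projection, in the variable $x'$, on the first $R$ eigenfunctions. Let $Q$ be the projection on the modes $\e^{\ii\kappa_jx_n}$ with $|\kappa_j|\le R/h$, or the identity in case (B). Then
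$$[(1-P)w_k]_I\le\mu_R^{-1/2}[\nabla'w_k]_I\le C\mu_R^{-1/2},\qquad[(1-Q)w_k]_I\le hR^{-1}[\nabla w_k]_I\le C/R .$$
The rank of $PQ$ is $O(R^2/h)$, so Bessel's inequality for the two bases gives $[PQw_k]_I^2\le CR^2h^{n-1}$. Letting $h\to0$ and then $R\to\infty$, we get $[w_k]_I\to0$. Finally, write $V_2$ as a bounded function plus a function of small $L^p$ norm, and apply \eqref{eq:qphi} to the latter. This gives $[V_2w_k]_I\to0$.
\end{proof}

\begin{lemma}\label{lem:comm}
If $a$ is admissible and $T:=\Op(a)$, then $h^n\sum_{k\in I}|(T(V-\eps_k)\phi_k|\phi_k)|\to0$.
\end{lemma}

\begin{proof}
We have $[-\Delta,T]=-2\ii h^{-1}\Op(\xi\cdot\nabla_xa)-\Op(\Delta_xa)$, and the range of the first term consists of functions vanishing in $\Omega$. By \eqref{eq:jump},
$$(-\Delta-\lambda_k)Tw_k=Tf_k+T(g_k\sigma)-\Op(\Delta_xa)w_k\qquad\mbox{in }\Omega .$$
Take the scalar product with $\phi_k$, and use Green's formula and \eqref{eq:f}:
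\begin{align*}
(T(V-\eps_k)\phi_k|\phi_k)={}&\int_\Gamma g_k\,\overline{T^*\phi_k}\,d\sigma-\int_\Gamma(Tw_k)\,\overline{\psi_k}\,d\sigma\\
&+(Tw_k|V_1\phi_k)-(\Op(\Delta_xa)w_k|\phi_k)-(T(V_2+\eps_k)w_k|\phi_k).
\end{align*}
We sum the absolute values over $I$, multiply by $h^n$, and apply the Cauchy--Schwarz inequality. The last three terms give $o(1)$ by Lemma \ref{lem:means}. For the first one, Bessel's inequality shows that
$$\sum_k|T^*\phi_k(y)|^2\le\int_Y|\widetilde G_a(x,y)|^2dx\le Ch^{-n}\qquad(y\in\Gamma),$$
so its contribution is $O([g_k]_I)=o(1)$. For the second one, Lemma \ref{lem:trace} gives
$$[Tw_k|_\Gamma]_I\le C\big(h[g_k]_I+h^{3/2}[f_k]_I+h^2\big)=o(h),$$
while $[\psi_k]_I=O(h^{-1})$.
\end{proof}

\begin{lemma}\label{lem:tail}
Along an adapted sequence, $\limsup h^n\sum_{k\notin I}\|S^*\phi_k\|_{L^2(Z)}^2\le CL^{-4/n}$, with $C$ independent of $L$.
\end{lemma}

\begin{proof}
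The indices $k\le Lh^{-n}$ outside $K$ contribute $o(1)$, because $S$ is uniformly bounded. Let $\Pi$ be the projection on the span of the $\phi_k$ with $k>Lh^{-n}$. The remaining sum is $\|\Pi1_YS\|_{HS}^2$. For $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$, Lemma \ref{lem:Schatten} gives
$$\|\Pi1_YS\|_{HS}\le\|(1_Y-\chi)S\|_{HS}+CL^{-2/n}\|h^2A_1\Op(\chi b)\|_{HS}.$$
By \eqref{eq:HS}, the first norm on the right is at most $Ch^{-n/2}\|1_Y-\chi\|$. Also $h^2A_1\Op(\chi b)=\Op(|\xi|^2\chi b)$ up to a Hilbert--Schmidt error $O_\chi(h^{1-n/2})$. So $h^{n/2}$ times the last norm has an upper limit bounded independently of $\chi$. Let $h\to0$, and then $\chi\to1_Y$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Apply Lemma \ref{lem:comm} with $a=b^2$. By \eqref{eq:square} and Lemma \ref{lem:means}, we may replace $T$ by $SS^*$, so that
$$h^n\sum_{k\in I}(S^*V\phi_k|S^*\phi_k)_{L^2(Z)}-h^n\sum_{k\in I}\eps_k\|S^*\phi_k\|_{L^2(Z)}^2\to0 .$$
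We have $\|S^*V\|_{HS}=O(h^{-n/2})$. By Lemma \ref{lem:tail}, we can therefore extend the first sum to all $k\ge1$ and the second to $K$, with an error whose upper limit is $O(L^{-2/n})$. The full first sum is the scalar product of two Hilbert--Schmidt operators:
$$\sum_{k\ge1}(S^*V\phi_k|S^*\phi_k)_{L^2(Z)}=\int_YV(x)\int_Z|\widetilde G_b(x,y)|^2dy\,dx .$$
Now use \eqref{eq:HS} and let $L\to\infty$.
\end{proof}

It remains to see that there are enough admissible symbols.

\begin{lemma}\label{lem:chords}
Let $u(x,\xi)$ be real and locally integrable on $\overline\Omega\times\R^n$, and periodic in $x_n$ in case {\rm(W)}. Suppose that $\int_{Y\times\R^n}ub^2\ge0$ for all admissible $b$. Then, for almost every $(x,\xi)$, the integral of $u(\cdot,\xi)$ over the chord defined by $(x,\xi)$ is non-negative.
\end{lemma}

\begin{proof}
For $\xi'\ne0$, apply Sard's theorem to the projection $\partial\Omega\to\xi^\perp$, a $C^1$ map between manifolds of equal dimension. It shows that almost every line parallel to $\xi$ is transversal to $\partial\Omega$.

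Write $x=y+s\xi$ with $y\in\xi^\perp$, and fix a chord $\{y_0+s\xi_0;\,s_-<s<s_+\}$ that is transversal at both ends. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $[s_-,s_+]$ and be supported in a slightly larger interval. For $(y,\xi)$ near $(y_0,\xi_0)$, the points $y+s\xi\in\overline\Omega$ with $s\in{\rm supp}\,\chi$ form the closure of a single transversal chord $c(y,\xi)$, on which $\chi=1$. Hence $b:=b_0(y,\xi)\chi(s)$ is admissible for every real smooth $b_0$ supported near $(y_0,\xi_0)$. In case (W) we take the sum of the translates of $b$ by $2\pi\Z$ in $x_n$; these have disjoint supports because $\xi_0'\ne0$. Then
$$\int_{Y\times\R^n}ub^2=\int b_0(y,\xi)^2\Big(\int_{c(y,\xi)}u(\cdot,\xi)\Big)dy\,d\xi ,$$
and $b_0$ is arbitrary.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:U} and \ref{thm:S}}\label{sub:S}

We may assume $\delta<\infty$, so that \eqref{eq:hypK} holds. Finitely many indices do not affect the limit in \eqref{eq:rep}, and by \eqref{eq:HS}
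$$(2\pi h)^n\sum_{k\ge1}\|S^*\phi_k\|_{L^2(Z)}^2\to\int_{Y\times\R^n}b^2 .$$
Hence $\int_{Y\times\R^n}(\delta\pm V)b^2\ge0$ for every admissible $b$. Lemma \ref{lem:chords} gives $|V^\sharp|\le\delta$.

Adding up chords, we get $|\int_\ell V|\le\delta\int_\ell1_\Omega$ for almost every line $\ell$. Let $\rho\ge0$ be a mollifier on $\R^n$. Then $|\int_\ell\rho*V|\le\delta\int_\ell\rho*1_\Omega$ for almost every line, and by continuity for every line whose direction satisfies $\xi'\ne0$.

Let $u:=\rho*V$ in case (B). In case (W), let $u$ be the restriction of $\rho*V$ to a hyperplane $\{x_n={\rm const}\}$. For $\vartheta\in S^{d-1}$, the X-ray transform $P_\vartheta u(y):=\int u(y+s\vartheta)ds$, $y\in\vartheta^\perp$, then satisfies
$$\|P_\vartheta u\|_{L^1(\vartheta^\perp)}\le|\omega|\delta,\qquad\|P_\vartheta u\|_{L^2(\vartheta^\perp)}\le C(\omega)\delta .$$
The Fourier transform of $P_\vartheta u$ is the restriction to $\vartheta^\perp$ of that of $u$. Since $d\ge2$, every $\eta'\in\R^d$ lies in some $\vartheta^\perp$. Therefore $|\int u\,\e^{-\ii\eta'\cdot x'}dx'|\le|\omega|\delta$, and
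$$\int_{\R^d}\frac{|\widehat u(\eta')|^2}{|\eta'|}\,d\eta'=c_d\int_{S^{d-1}}\|P_\vartheta u\|_{L^2(\vartheta^\perp)}^2\,d\vartheta\le C(\omega)\delta^2 .$$
Letting $\rho$ tend to the Dirac mass gives \eqref{eq:Fourier} and \eqref{eq:Sob}. \qed

\subsection{Proof of Theorem \ref{thm:R}}

By \eqref{eq:rigid}, the Ces\`aro means of $\|g_k\|_\Gamma$ tend to zero. So \eqref{eq:hypK} holds for a set $K$ of density one. Define
$$E:=\sum_{k\ge1}\eps_k(\cdot|\phi_k)\phi_k ,$$
a bounded self-adjoint operator that commutes with $A_1$. By Lemma \ref{lem:tail}, the sum in \eqref{eq:rep} may be taken over all $k$. Thus, for admissible $b$,
\begin{equation}\label{eq:repE}
\int_{Y\times\R^n}Vb^2=\lim_{h\to0}(2\pi h)^n\Tr(S^*1_YE\,1_YS).
\end{equation}
We attach to $E$ an interior symbol and a boundary symbol, and show that they are constant. The Fourier transform is taken unitary.

\medskip\noindent{\it Step 1: the interior symbol.}
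For $x\in\R^n$ define an isometry $J_x:L^2(Y)\to L^2(\R^n)$ by $J_xu(z):=h^{n/2}u(x+hz)$, cut off to $|hz_n|<\pi$ in case (W). Set $E_{x,h}:=J_xEJ_x^*$; in case (W) it is periodic in $x_n$.

Along a suitable sequence $h\to0$ there are bounded measurable families of self-adjoint operators $(E_x)_{x\in Y}$ and $(E^\Gamma_x)_{x\in\Gamma}$ with the following property. For all $\varphi_1,\varphi_2\in L^2(\R^n)$, the function $x\mapsto(E_{x,h}\varphi_1|\varphi_2)$ converges weakly-$*$ to $(E_x\varphi_1|\varphi_2)$ in $L^\infty(Y)$, and to $(E^\Gamma_x\varphi_1|\varphi_2)$ in $L^\infty(\Gamma)$. The same then holds when $\varphi_1,\varphi_2$ depend continuously on $x$. We may also assume that $V(x+hz)$ converges weakly-$*$ in $L^\infty(\Gamma\times\R^n)$ to a function $v(x,z)$.

Let $\tau_y\varphi:=\varphi(\cdot-y)$. For compactly supported $\varphi$ and small $h$,
\begin{equation}\label{eq:shift}
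J_{x+hy}^*\varphi=J_x^*\tau_y\varphi .
\end{equation}
Replacing $x$ by $x+hy$ does not change weak limits, so $E_x$ commutes with translations. It is therefore a Fourier multiplier, with a real symbol $\beta(x,\cdot)$, and $\beta\in L^\infty(Y\times\R^n)$.

The trace in \eqref{eq:repE} equals $\int_Z(E\,\widetilde G_b(\cdot,y)|\widetilde G_b(\cdot,y))dy$. The points $y\notin Y$ contribute $O(h^{1-n})$. For $y\in Y$, define $\varphi_y$ by $\widehat\varphi_y=b(y,\cdot)$. Replacing $b(x,\xi)$ by $b(y,\xi)$ in the kernel, we get $(2\pi h)^{n/2}\widetilde G_b(\cdot,y)=J_y^*\varphi_y+O(h)$ in $L^2(Y)$. So \eqref{eq:repE} becomes $\int(V-\beta)b^2=0$. By Lemma \ref{lem:chords},
\begin{equation}\label{eq:betaV}
\beta(\cdot,\xi)\mbox{ and }V\mbox{ have the same mean on almost every chord.}
\end{equation}

\medskip\noindent{\it Step 2: the boundary symbol.}
For $x\in\Gamma$ let $H_x:=\{z;\,z\cdot\nn(x)<0\}$, and let $\Delta_x$ be the Dirichlet Laplacian of $H_x$. For $\zeta<0$ and $m=1,2$, we claim that
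\begin{equation}\label{eq:res}
J_x(h^2A_m-\zeta)^{-1}J_x^*\to(-\Delta_x-\zeta)^{-1}1_{H_x}\qquad\mbox{strongly.}
\end{equation}
Let $u_h$ be the left-hand side applied to $F\in L^2(\R^n)$. The energy identity on the rescaled cell reads $\|\nabla u_h\|^2+|\zeta|\|u_h\|^2=(F|u_h)+O(h^2)$. The rescaled domains converge locally to $H_x$. So every weak limit $u$ lies in $H_0^1(H_x)$ and solves $(-\Delta-\zeta)u=F$ there. The energies then converge to that of $u$, which proves the claim.

The operator $E_{x,h}$ commutes with the left-hand side of \eqref{eq:res} for $m=1$, and it acts on functions supported in the rescaled domain. Hence $E_x^\Gamma$ acts in $L^2(H_x)$ and commutes with the resolvent of $\Delta_x$.

In a chart where $\Gamma$ is a graph, shifting the coordinates by $hy$ moves $x$ to $x+h\,y(x)+O(h^2)$, with $y(x)$ tangent to $\Gamma$. This shift does not change weak limits either. By \eqref{eq:shift}, $E_x^\Gamma$ commutes with the translations parallel to $\partial H_x$. For the same reason $v(x,z)$ depends only on $x$ and $s:=-z\cdot\nn(x)$, and we write it $v(x,s)$.

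It follows that $E_x^\Gamma$ is diagonal for the Fourier transform in the tangential variables combined with the sine transform in $s$. Denote by $\xi\mapsto\xi^*$ the reflection in $\partial H_x$. There is thus a real $\beta^\Gamma\in L^\infty(\Gamma\times\R^n)$, with $\beta^\Gamma(x,\xi^*)=\beta^\Gamma(x,\xi)$, such that for $\varphi_1,\varphi_2\in L^2(H_x)$
\begin{equation}\label{eq:sine}
(E_x^\Gamma\varphi_1|\varphi_2)=\int\beta^\Gamma(x,\xi)\big(\widehat\varphi_1(\xi)-\widehat\varphi_1(\xi^*)\big)\overline{\widehat\varphi_2(\xi)}\,d\xi .
\end{equation}

\medskip\noindent{\it Step 3: matching the two symbols.}
Let $\varphi\in C_c^\infty(\{|z|<R\})$, and consider the bounded vector field $\mathcal J_h(x):={\rm Im}(E_{x,h}\nabla\varphi|\varphi)$. By \eqref{eq:shift} and self-adjointness,
$$h\dv\mathcal J_h=-{\rm Im}(E_{x,h}\Delta\varphi|\varphi).$$
If $x\in\Omega$ is at distance at least $Rh$ from $\partial\Omega$, then $u:=J_x^*\varphi\in D(A_1)$ and $-J_x^*\Delta\varphi=h^2(A_1-V_1)u$. Since $(EA_1u|u)$ is real, $\dv\mathcal J_h=O(h)$ at such points. Let $\chi$ be smooth, and periodic in $x_n$ in case (W). The divergence theorem on this set of points gives
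$$\int_Y\mathcal J_h\cdot\nabla\chi\,dx=\int_\Gamma\chi\;\nn\cdot\mathcal J_h(x-Rh\nn)\,d\sigma+O(h).$$
On the left, $\mathcal J_h$ tends weakly to $\int\beta(x,\xi)\,\xi\,|\widehat\varphi|^2d\xi$. On the right, put $\varphi^x:=\tau_{-R\nn(x)}\varphi$, which is supported in $H_x$. Then $\nn\cdot\mathcal J_h(x-Rh\nn)$ tends weakly to ${\rm Im}(E_x^\Gamma\partial_\nn\varphi^x|\varphi^x)$, which by \eqref{eq:sine} equals
$${\rm Im}\int\ii\,(\xi\cdot\nn)\,\beta^\Gamma(x,\xi)\Big(|\widehat\varphi(\xi)|^2+\widehat{\varphi^x}(\xi^*)\overline{\widehat{\varphi^x}(\xi)}\Big)d\xi .$$
The substitution $\xi\mapsto\xi^*$ shows that the second term has a real integral, so it drops out. As $\varphi$ is arbitrary, for almost every $\xi$ and all $\chi$,
\begin{equation}\label{eq:transport}
\int_Y\beta(x,\xi)\,\xi\cdot\nabla\chi\,dx=\int_\Gamma\beta^\Gamma(x,\xi)\,(\xi\cdot\nn)\,\chi\,d\sigma .
\end{equation}
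In particular $\xi\cdot\nabla_x\beta=0$ in $\Omega$. With \eqref{eq:betaV} this gives $\beta=V^\sharp$. So $\beta$ is homogeneous of degree zero in $\xi$, and by \eqref{eq:transport} so is $\beta^\Gamma$.

\medskip\noindent{\it Step 4: $\beta^\Gamma$ does not depend on the tangential frequency.}
Here we use the full strength of \eqref{eq:rigid}. Fix $F\in C_c^\infty(\R^n)$, $x\in\Gamma$ and $\zeta<0$, and put $R_m:=(h^2A_m-\zeta)^{-1}$. The function
$$u_m:=J_x^*F-R_mJ_x^*\big(-\Delta+h^2V_m(x+h\,\cdot)-\zeta\big)F$$
solves $(h^2(-\Delta+V_m)-\zeta)u_m=0$ in $Y$, with boundary value $J_x^*F$ on $\Gamma$. Moreover $\partial_\zeta^ju_m=j!R_m^ju_m$. By \eqref{eq:res}, $J_xu_m$ converges in $L^2$, with all its $\zeta$-derivatives and with bounds uniform in $x$, to the solution $U\in H^1(H_x)$ of
$$(-\Delta-\zeta)U=0\ \mbox{ in }H_x,\qquad U=F\ \mbox{ on }\partial H_x .$$

Set $\Theta(\zeta):=(Vu_1|u_2)$ and $\Xi(\zeta):=(Eu_1|u_1)$. Since $u_1-u_2=-h^2R_1Vu_2=-h^2R_2Vu_1$, we have
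$$\Theta'=(u_1|R_1Vu_2)+(R_2Vu_1|u_2)=h^{-2}\big(\|u_2\|^2-\|u_1\|^2\big).$$
Green's formula gives $(u_m|\phi_{m,k})=-h^2\alpha_{m,k}/t_{m,k}$, where
$$t_{m,k}:=h^2\lambda_{m,k}-\zeta,\qquad\alpha_{m,k}:=\int_\Gamma(J_x^*F)\,\overline{\psi_{m,k}}\,d\sigma .$$
By Parseval's identity, therefore,
$$\partial_\zeta^n(\Theta-\Xi)=n!\,h^2\sum_k\Big(\frac{|\alpha_{2,k}|^2}{t_{2,k}^{n+1}}-\frac{|\alpha_{1,k}|^2}{t_{1,k}^{n+1}}-(n+1)h^2\eps_k\frac{|\alpha_{1,k}|^2}{t_{1,k}^{n+2}}\Big).$$

We have $t_{2,k}=t_{1,k}-h^2\eps_k$ and, for small $h$, $t_{m,k}\asymp1+h^2k^{2/n}$. By \eqref{eq:Schur}, the map $\psi_{m,k}\mapsto\alpha_{m,k}$, the latter viewed as a function of $x$, has norm $O(h^{n/2-1})$ on $L^2(\Gamma)$. Lemma \ref{lem:Rellich} gives $\|\psi_{m,k}\|_\Gamma\le Ck^{1/n}$. Taylor's formula now yields
$$\int_\Gamma|\partial_\zeta^n(\Theta-\Xi)|\,d\sigma(x)\le Ch^n\sum_k\frac{k^{1/n}\|g_k\|_\Gamma+h^4k^{2/n}}{(1+h^2k^{2/n})^{n+1}} .$$
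The second part of this bound is $O(h^2)$. The first part tends to zero by Abel summation, since $\sum_{k\le N}k^{1/n}\|g_k\|_\Gamma=o(N)$ by \eqref{eq:rigid}.

Passing to the limit, we find that for almost every $x$ the function $\zeta\mapsto(vU|U)-(E_x^\Gamma U|U)$ is a polynomial on $(-\infty,0)$. It tends to zero as $\zeta\to-\infty$, because $\|U\|\to0$. So it vanishes.

The tangential Fourier transform of $U$ is $\widehat F_0(\eta)\e^{-\nu s}$, where $F_0:=F|_{\partial H_x}$ and $\nu:=(|\eta|^2-\zeta)^{1/2}$. Let $F$ and $\zeta$ range over countable dense sets. By continuity in $\nu$, we obtain for almost every $x$, almost every $\eta\perp\nn(x)$ and all $\nu>|\eta|$,
$$\frac2\pi\int_0^\infty\beta^\Gamma(x,\eta+t\nn)\,\frac{t^2\,dt}{(t^2+\nu^2)^2}=\int_0^\infty v(x,s)\,\e^{-2\nu s}ds .$$
The right-hand side does not involve $\eta$. By analytic continuation in $\nu^2$ and the Stieltjes inversion formula, $\beta^\Gamma(x,\eta+t\nn)$ is independent of $\eta$.

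\medskip\noindent{\it Step 5: conclusion.}
By Step 4 and homogeneity, $\beta^\Gamma$ is a function $B(x)$ of $x$ alone. Take $\chi=\e^{-\ii\eta\cdot x}$ in \eqref{eq:transport}, with $\eta\ne0$, and with $\eta_n\in\Z$ in case (W):
$$-\ii\,(\xi\cdot\eta)\int_Y\beta(x,\xi)\,\e^{-\ii\eta\cdot x}dx=\xi\cdot\int_\Gamma B\,\nn\,\e^{-\ii\eta\cdot x}d\sigma .$$
The right-hand side is linear in $\xi$ and bounded by $C|\xi\cdot\eta|$, so it is a constant multiple of $\xi\cdot\eta$. Hence the integral on the left does not depend on $\xi$, and neither does $\beta$. Since $\xi\cdot\nabla\beta=0$ in the connected set $\Omega$ for almost every $\xi$, $\beta$ is a constant $c$. Thus $V-c$ has mean zero on almost every chord. The argument of Subsection \ref{sub:S} with $\delta=0$ gives $V=c$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

\noindent(i) Suppose first that $\theta\notin\{0,\pi\}$, and let $V_1=-V_2:=t\cos x_n$. Put $e_j:=(2\pi)^{-1/2}\e^{\ii\kappa_jx_n}$. For $i\ne j$,
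$$|\kappa_i^2-\kappa_j^2|=|i-j|\,|i+j+\theta/\pi|\ge c(1+|j|).$$
So for small $t>0$ the quasi-periodic operator $-\partial_n^2+V_1$ has an orthonormal eigenbasis $(u_j)$ with $\|u_j-e_j\|_{L^2(0,2\pi)}\le C/(1+|j|)$. The functions $\e^{-\ii\pi\kappa_j}u_j(\cdot+\pi)$ form an eigenbasis for $V_2$, with the same eigenvalues and the same bound.

Multiply both bases by the Dirichlet eigenfunctions of $\omega$, and list them in the same non-decreasing order. Then $\eps_k=0$. If $k\le N$ corresponds to $(\mu_l,j)$, then $\mu_l\le CN^{2/n}$, and Lemma \ref{lem:Rellich} gives $\|g_k\|_\Gamma\le CN^{1/n}/(1+|j|)$. Given $R$, the inequality $\|g_k\|_\Gamma>R$ thus leaves $O(N^{1/n}/R)$ values of $j$ and $O(N^{d/n})$ values of $l$. So it holds for at most $CN/R$ indices $k\le N$, which proves (i).

For $\theta=0$, argue in the same way in the even and odd subspaces, with $\cos jx_n$ and $\sin jx_n$ in place of $e_j$. For $\theta=\pi$, use $t\cos2x_n$, the shift by $\pi/2$, and the two invariant subspaces spanned by the $e_j$ with $j$ even and with $j$ odd.

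\medskip\noindent(ii) The eigenvalues of $A_0$ are $\mu_l+\kappa_j^2$. For almost every $\theta$ and all large integers $\Lambda$, any two of them that are below $\Lambda$ and have different $j$ differ by at least $\Lambda^{-5}$. This follows from the Borel--Cantelli lemma: there are $O(\Lambda^3)$ pairs, and each difference is affine in $\theta$ with slope at least $1/\pi$ in absolute value.

Let $V_1=-V_2:=q(|x'|)\cos x_3$, where $q(|x'|)$ is smooth, non-zero, bounded by $1$ and supported in $|x'|<r_0<1/2$. Choose each $\phi_{1,k}$ with a definite angular momentum $\ell_k\in\Z$, and set $\phi_{2,k}:=c_k\phi_{1,k}(x',x_3+\pi)$ with $|c_k|=1$. Then $\eps_k=0$. Let $K:=\{k;\,\ell_k^2\ge16r_0^2\lambda_k\}$. Each angular sector has at most $C\Lambda$ eigenvalues below $\Lambda$. So the complement of $K$ has upper density at most $Cr_0$, which is less than $\gamma$ for small $r_0$.

Let $k\in K$ be large, and let $\chi$ be a radial cutoff supported in $|x'|<2r_0$. On its support $\ell_k^2/|x'|^2\ge4\lambda_k$. The identity
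$$\|\nabla(\chi\phi_k)\|^2+((V_1-\lambda_k)\chi\phi_k|\chi\phi_k)=\|\phi_k\nabla\chi\|^2$$
then gives $\lambda_k\|\chi\phi_k\|^2\le\|\phi_k\nabla\chi\|^2$. Iterating with nested cutoffs, we obtain $\|(A_0-\lambda_k)\phi_k\|=\|V_1\phi_k\|=O(k^{-\infty})$.

Up to an error $O(k^{-\infty})$ in $D(A_0)$, the function $\phi_k$ therefore lies in the spectral subspace of $A_0$ for $|\lambda-\lambda_k|\le\lambda_k^{-6}$. By the choice of $\theta$, this subspace involves a single $j$. With $c_k:=\e^{-\ii\pi\kappa_j}$ we get $\|g_k\|_\Gamma=O(k^{-\infty})$.

\medskip\noindent(iii) Let $V_1=V_1(x')$ be smooth, radial and non-constant, and let $V_2:=0$. Separate variables, and pair the eigenfunctions with the same spherical harmonic, the same radial index and, in case (W), the same $j$. By the min-max principle, $|\eps_k|\le\|V_1\|_\infty$. Choose the radial factors real, with negative derivative at $|x'|=1$. Then $\psi_{1,k}$ is a positive multiple of $\psi_{2,k}$.

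Let $\mu$ be the Dirichlet eigenvalue of $\omega$ corresponding to $\phi_{2,k}$. By \eqref{eq:Rellich},
$$\|\psi_{2,k}\|_\Gamma^2=2\mu,\qquad\|\psi_{1,k}\|_\Gamma^2=2\|\nabla'\phi_k\|^2-\int_Y(x'\cdot\nabla'V_1)|\phi_k|^2=2\mu+O(1).$$
Hence $\|g_k\|_\Gamma=\big|\|\psi_{1,k}\|_\Gamma-\|\psi_{2,k}\|_\Gamma\big|\le C\mu^{-1/2}$. Since $d\ge2$, Weyl's law gives $\sum_{\mu_l\le\Lambda}\mu_l^{-1/2}\le C\Lambda^{(d-1)/2}$. In case (W) there are in addition $O(\Lambda^{1/2})$ values of $j$. Taking $\Lambda=CN^{2/n}$, we get $\sum_{k\le N}\|g_k\|_\Gamma\le CN^{1-1/n}$ in both cases. \qed

\end{document}
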